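# Closed billiard trajectories beyond the mod 2 bounds, and the exact minimum for spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the Pushkar–Duzhin bounds for billiard trajectories of periods 2 and 3 in a closed submanifold of Euclidean space. For period 3 the improvement is strict for every simply connected manifold. For every sphere $S^m$ and every odd prime $p$ we determine the minimal number of $p$-periodic trajectories exactly. It is about $\frac32m(p-1)$, whereas the previous lower bound was $m(p-1)$. We also give an exponential bound for primitive trajectories of composite odd period.

## 1. Results

Let $M\subset\mathbb R^N$ be a smooth closed connected manifold of dimension $m\ge1$. With cyclic indices, put
$$\Delta=\bigcup_i\{x_i=x_{i+1}\}\subset M^n,\qquad G(M,n)=M^n\setminus\Delta,\qquad \ell_i=|x_{i+1}-x_i|,\qquad L=\sum\ell_i .$$
An *$n$-periodic trajectory* is an orbit of critical points of $L$ on $G(M,n)$ under the dihedral group $D_n\subset S_n$. It is *grazing* if some edge is tangent to $M$ at an endpoint.

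An embedding is *$n$-generic* if $L$ is Morse on $G(M,n)$ and no trajectory of period less than $n$ is grazing. The second condition is vacuous for $n\le3$ and for strictly convex hypersurfaces, so in these cases the definition is that of [D1, FT1]. In general it is a residual condition (§2). Let $BT_n(M)$ be the least number of $n$-periodic trajectories over all $n$-generic embeddings in all $\mathbb R^N$.

### Previous results

Let $B$ be the sum of the mod 2 Betti numbers of $M$. Pushkar [P] (period 2) and Duzhin [D1, D2] (period 3) proved
$$BT_2(M)\ge \beta_2:=\frac{B^2+(m-1)B}{2},\qquad BT_3(M)\ge\beta_3:=\frac{B^3+3(m-1)B^2+2B}{6}.$$
For primes $p>3$, Duzhin [D2] gives
$$BT_p(M)\ge\frac{(B-1)^p-(B-1)}{2p}+\frac{mB(p-1)}2. \tag{1}$$
His thesis [D0] shows $BT_p(S^1)=p-1$, and $BT_3(M)\ge\binom{B'}3$ for the mod 3 Betti sum $B'$.

For generic strictly convex hypersurfaces, Farber and Tabachnikov [FT1, FT2] proved the bound $m(p-1)$. This is also what $\beta_3$ and (1) give for spheres. Without genericity, Karasev [K] proved $(m-1)(p-1)+2$. See [BHTZ] for an overview and Finsler analogues. To my knowledge, no exact value of $BT_p(M)$ with $p$ odd and $m\ge2$ was known.

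### New results

Put
$$\nu(m)=\begin{cases}3m,& m\text{ even},\\ 3m-1,& m\equiv1\pmod 4,\\ 3m+1,& m\equiv3\pmod4.\end{cases}$$

**Theorem A.** *For every $m\ge1$ and every odd prime $p$,*
$$BT_p(S^m)=\frac{p-1}{2}\,\nu(m).$$
*For $m=2$ the minimum $3(p-1)$ is attained by a strictly convex surface in $\mathbb R^3$.*

This improves the Farber–Tabachnikov bound for all $m\ge2$ and all odd primes. For instance, a generic convex surface has at least six triangular trajectories, where four were known, and six is optimal.

For general $M$ and a prime $q$, let $P_q(t)=\sum_a b_a(M;\mathbb F_q)t^a$. Define
$$U=\sum_a b_a(M;\mathbb F_2)\sum_{i=1}^{\lfloor a/2\rfloor}t^{a+2i-1},\qquad W=\sum_a b_a(M;\mathbb F_3)\sum_{i=1}^{\lfloor a/2\rfloor}t^{a+4i-2},$$
$$R_{2,q}=\frac{P_q(t)^2-P_q(-t^2)}2+\delta_{q,2}(1+t)U,$$
$$R_{3,q}=\frac{P_q(t)^3-3P_q(t)P_q(-t^2)+2P_q(t^3)}6+(1+t)\big(\delta_{q,2}P_2U+\delta_{q,3}W\big),$$
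$$e_n(M)=\sum_d\ \max_q\ [t^d]\,\frac{R_{n,q}-R_{n,2}}{1+t}.$$
Here $[t^d]$ extracts a coefficient. Each summand of $e_n(M)$ is nonnegative, because $q=2$ is allowed.

**Theorem B.**

1. *For every $M$ and $n=2,3$, we have $BT_n(M)\ge\beta_n+2e_n(M)$.*
2. *If $H_*(M;\mathbb Z)$ is free and concentrated in even degrees, then $BT_3(M)\ge\beta_3+mB/2$.*
3. *If $H_1(M;\mathbb F_2)=0$, then $BT_3(M)\ge\beta_3+2$.*

Part 2 covers simply connected 4-manifolds, complex flag manifolds and products of even spheres. For $\mathbb{CP}^2$ it raises the bound from 19 to 25, and by Theorem A it is sharp for even spheres. For the lens space $L(3,1)$, part 1 raises Pushkar's bound from 4 to 8.

**Theorem C.** *Let $n\ge3$, let $F$ be a field whose characteristic does not divide $n$, and let $B_F=\dim H_*(M;F)$. Every $n$-generic embedding of $M$ has at least*
$$\frac1{2n}\sum_{d\mid n}\mu(n/d)\,(B_F-1)^d$$
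*$n$-periodic trajectories whose least period is $n$ or $n/2$. Here $\mu$ is the Möbius function. For odd $n$, all these trajectories are primitive.*

Theorem C extends the leading term of (1) to composite periods and other fields. It does not improve the second term of (1). The gain for period 2 in Theorem B requires odd torsion. For $m\ge3$, our extremal embeddings in Theorem A have high codimension, so sharpness among hypersurfaces is not claimed there.

## 2. Morse theory

We use a logarithmic barrier, a variant of the function $\prod\ell_i$ of [FT1].

**Lemma 1.** *Suppose the embedding $\iota$ has no grazing trajectory of period less than $n$. Let $\iota_j\to\iota$ in $C^1$ and $0\le\varepsilon_j\to0$. If $x^j$ is critical for $\sum_i(\ell_i+\varepsilon_j\log\ell_i)$, computed using $\iota_j$, then the $x^j$ stay in a compact subset of $G(M,n)$.*

*Proof.* Let $u_i$ be the unit vector along edge $i$, and let $w_i=1+\varepsilon_j/\ell_i$. Criticality says that $w_{i-1}u_{i-1}-w_iu_i$ is normal at $x_i$.

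Suppose the conclusion fails. Pass to a subsequence along which $x^j$ converges to a point of $\Delta$, each $u_i$ converges, and $w_i/\max_l w_l\to\omega_i$. Call an edge *short* if its length tends to zero, and *long* otherwise. The limiting direction of a short edge is tangent to $M$.

If all edges are short, then $\omega_{i-1}u_{i-1}=\omega_iu_i$ in the limit. Since $\max\omega_i=1$, all limiting directions coincide. This contradicts $\sum\ell_iu_i=0$.

Otherwise, all long edges have the same weight $\omega=\min\omega_i$, because their $w_i$ tend to 1. Consider a maximal run of short edges $i$ between long edges $a$ and $b$. Let $\Pi$ be the tangent projection at its limit point. Then
$$\omega\,\Pi u_a=\omega_iu_i=\omega\,\Pi u_b .$$
Hence $\omega_i\le\omega$. So all weights equal 1, and $u_a=u_i=u_b$ is tangent to $M$. The long edges form a grazing trajectory of period less than $n$, a contradiction. ∎

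For an $n$-generic embedding, Lemma 1 shows that $L$ has finitely many critical points. Together with the implicit function theorem, it shows that for small $\varepsilon>0$ the function
$$f=-L-\varepsilon\sum\log\ell_i \tag{2}$$
is Morse, with critical points in equivariant bijection with those of $L$. It is proper and bounded below.

If $n$ is prime, $D_n$ acts freely, and $f$ descends to the manifold $X=G(M,n)/D_n$. Let $C(t)=\sum c_it^i$ count its critical points by index. For a rank one local system $\mathcal L$ over any field, let $\mathcal P_{\mathcal L}$ be the Poincaré polynomial of $X$. Write $\mathcal P_0$ when $\mathcal L=\mathbb F_2$.

The Morse inequalities say that $C=\mathcal P_{\mathcal L}+(1+t)Q_{\mathcal L}$, where $Q_{\mathcal L}$ has nonnegative coefficients. Thus $Q_0\ge(\mathcal P_{\mathcal L}-\mathcal P_0)/(1+t)$ coefficientwise, and
$$C(1)\ \ge\ \mathcal P_0(1)+2\sum_d\max_{\mathcal L}\,[t^d]\frac{\mathcal P_{\mathcal L}-\mathcal P_0}{1+t}. \tag{3}$$
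By Poincaré duality, which reverses degrees and twists by the orientation system, (3) also holds for Borel–Moore Poincaré polynomials.

The gain comes from using different coefficients in different degrees. This idea goes back to Pitcher [Pi] and Swan [S2]. We write $F^+$ for the constant system over a field $F$, and $F^-$ for the system on which rotations act by $1$ and reflections by $-1$. For $n=2,3$, $F^-$ means the sign system of $S_n$.

**The non-grazing condition is residual.** At a grazing vertex, the reflection law forces the trajectory to continue straight. Delete all straight vertices. The remaining polygon has, say, $s$ distinct corners, and an interior point $y$ of one edge is a point of tangency. The corners depend on $sm$ parameters and impose $sm$ independent conditions on the derivatives of the embedding.

If $y$ is also a corner, collinearity imposes $N-1\ge1$ further conditions. Otherwise $y$ adds $m$ parameters and $(N-1)+(N-m)>m$ conditions. Multijet transversality excludes both cases for a residual set of embeddings.

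## 3. Theorem A: the lower bound

Write $p=2k+1$, $D=D_p$, $\zeta=e^{2\pi i/p}$ and $G=G(S^m,p)$. Let $V$ be the Stiefel manifold of orthonormal pairs $(u,v)$ in $\mathbb R^{m+1}$. The group $D\subset O(2)$ acts freely on $V$ and contains the reflection $\tau(u,v)=(u,-v)$. Put $E=V/D$.

For the function $L$, the next lemma is known; see [FT1].

**Lemma 2.** *On the round sphere, both $L$ and $\sum\log\ell_i$ are Morse–Bott, with critical manifolds*
$$\Sigma_r=\{x_i=u\cos(2\pi ri/p)+v\sin(2\pi ri/p)\}\cong V,\qquad 1\le r\le k.$$
*We have $\Sigma_r/D\cong E$. The positive bundle of the Hessian has rank $2(k-r)(m-1)$ and a $\mathbb Z_p$-invariant complex structure.*

*Proof.* Each function is $\sum g(\theta_i)$, where $\theta_i\in(0,\pi]$ is the spherical length of edge $i$, $g''<0$ and $g'(\pi)=0$. At a critical point all $\theta_i$ therefore equal one number $\theta$. Since $p$ is odd, $\theta\ne\pi$. Consecutive arcs then continue along one great circle, so $\theta=2\pi r/p$.

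Use angular displacements $\varphi_i$ along this circle and normal displacements $\xi_i\in\mathbb R^{m-1}$. The quadratic part of the function is
$$\frac{g''(\theta)}2\sum(\varphi_{i+1}-\varphi_i)^2+\frac{g'(\theta)}{\sin\theta}\sum\big(\cos\theta\,|\xi_i|^2-\langle\xi_i,\xi_{i+1}\rangle\big).$$
On the Fourier modes $\pm s$ of $\xi$, its sign is that of $\cos\theta-\cos(2\pi s/p)$. The nullity is thus $1+2(m-1)=\dim V$. The positive modes are those with $r<s\le k$, and the cyclic shift acts on their Fourier coefficients by complex scalars. ∎

We apply Morse–Bott theory to the proper function $-\sum\log\ell_i$. Its indices are $2j(m-1)$ for $0\le j<k$.

**Homology mod 2.** The space $V/\tau$ is an $\mathbb{RP}^{m-1}$-bundle over $S^m$ and an odd-degree cover of $E$. By transfer, $b_i(E;\mathbb F_2)\le1$ for $0\le i\le 2m-1$. Farber and Tabachnikov [FT1, FT2] proved that $\dim H_*(G/D;\mathbb F_2)=2km$; for $m=1$ this is immediate from Lemma 2. The Morse–Bott inequalities must therefore be equalities, and
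$$\mathcal P_0=(1+t+\dots+t^{2m-1})\sum_{j=0}^{k-1}t^{2j(m-1)}. \tag{4}$$
In particular, $\mathcal P_0/(1+t)$ has no terms of odd degree.

**Homology mod $p$.**

**Lemma 3.** *The space $H^*(V/\mathbb Z_p;\mathbb F_p)$ has a basis of $\tau$-eigenvectors consisting of:*

- *for each $0\le a\le m-1$, a class of degree $2a$ and sign $(-1)^a$, and a class of degree $2a+1$ and sign $(-1)^{a+1}$;*
- *if $m$ is odd, two more classes: one of degree $m-1$ and sign $-1$, and one of degree $m$ and sign $+1$.*

*Moreover, $-\sum\log\ell_i$ is perfect over $\mathbb F_p$ on $G/\mathbb Z_p$.*

*Proof.* The quotient $V/SO(2)$ is the complex quadric of complex dimension $m-1$, and $\tau$ acts on it by conjugation. Its integral cohomology is free. It has rank one in degrees $0,2,\dots,2m-2$, with one extra generator in degree $m-1$ when $m$ is odd.

The powers of the hyperplane class have signs $(-1)^a$. The extra eigenvalue is $-1$, because $\tau$ acts freely and so has Lefschetz number zero. The circle bundle $V/\mathbb Z_p\to V/SO(2)$ has Euler class divisible by $p$, and $\tau$ reverses its fibres. The Gysin sequence gives the stated basis. It has $4h$ elements, where $h=\lfloor(m+1)/2\rfloor$.

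For perfectness we need $\dim H_*(G/\mathbb Z_p;\mathbb F_p)\ge4hk$ (compare [BHTZ]). Let $A=(\mathbb Z_p)^h$ act by coordinate rotations on $\mathbb R^{m+1}$, written as $\mathbb C^h$ or $\mathbb C^h\oplus\mathbb R$. On a polygon representing a fixed point in $G/\mathbb Z_p$, the group $A$ acts by cyclic shifts through a homomorphism $A\to\mathbb Z_p$. Its kernel fixes every vertex.

The vertices cannot all lie on the real axis, since $p$ is odd. So the kernel is that of one coordinate character. In that coordinate $x_i=\zeta^{ai}z$, with $z\ne0$ and $a\in\mathbb Z_p\setminus0$. The other complex coordinates vanish, and the real coordinate is constant.

The fixed set therefore consists of $h(p-1)$ circles or open annuli. Its Betti sum is $4hk$, and Smith's inequality finishes the proof. ∎

Let $s_d^\pm$ be the coefficient of $t^d$ in the Poincaré polynomial of $(E;\mathbb F_p^\pm)$ divided by $1+t$. It vanishes for $d<0$ and for $d\ge2m-1$, since $\chi(E)=0$. For $0\le b\le m-2$, Lemma 3 gives
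$$s^\pm_{2b+1}=\mp T_b,\qquad T_b=\sum_{a=0}^b(-1)^a-\begin{cases}1,& m\text{ odd and }b\ge(m-1)/2,\\0,&\text{otherwise.}\end{cases}$$
Each $T_b$ is $0$ or $\pm1$. The number of nonzero $T_b$ is $m/2$ for even $m$, and $2\lfloor(m+1)/4\rfloor$ for odd $m$. In both cases it equals $(\nu(m)-2m)/2$.

The mod $p$ homology of $G/\mathbb Z_p$ is the direct sum of the homologies of $G/D$ with coefficients $\mathbb F_p^+$ and $\mathbb F_p^-$. So the function is perfect for each of these systems. By Lemma 2, the orientation character of each negative bundle can at most interchange them.

Take $d=2j(m-1)+2b+1$ with $0\le j<k$ and $0\le b\le m-2$. Only the critical manifold of index $2j(m-1)$ contributes to $[t^d]\,\mathcal P_{\mathbb F_p^\pm}/(1+t)$. For one of the two signs, this coefficient is $|T_b|$. These degrees $d$ are odd and distinct, so (3) and (4) give
$$BT_p(S^m)\ge 2km+k(\nu(m)-2m)=k\,\nu(m).$$

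## 4. A minimal Morse function on $E$

**Proposition 4.** *The manifold $E$ has a Morse function with exactly $\nu(m)$ critical points.*

For $m=1$, $E$ is a circle. For $m=2$, it is a circle bundle over $\mathbb{RP}^2$. Pull back a Morse function with three critical points and split each critical circle into two points.

### 4.1. The case $m=3$

Write an orthonormal pair as $(u,vu)$, where $u$ is a unit quaternion and $v$ a unit imaginary quaternion. The generators of $D$ act by
$$(u,v)\mapsto(e^{2\pi v/p}u,v),\qquad (u,v)\mapsto(u,-v).$$
Thus $E$ fibres over $\mathbb{RP}^2=\{\pm v\}$.

Decompose $u=a+b$ with $a\in\operatorname{span}(1,v)$ and $b\perp1,v$. The function $|b|^2$ is Morse–Bott on $E$. Its critical set consists of the minimum $Y_0=\{b=0\}$ and the maximum $Y_1=\{a=0\}$. Both are circle bundles over $\mathbb{RP}^2$, of codimension two in $E$. Normalizing $a$ or $b$ gives projections $\pi_i:Z\to Y_i$ from the middle level $Z=\{|b|^2=1/2\}$.

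Let $\Gamma\subset\mathbb{RP}^2$ be the line $v\perp\mathbf k$. Over $\Gamma$ we have the sections $\gamma_0=\{[1,v]\}\subset Y_0$ and $\gamma_1=\{[\mathbf k,v]\}\subset Y_1$. Each $Y_i$ has a decomposition into six handles:

- A tubular neighbourhood of $\gamma_i$ gives a 0-handle and a 1-handle.
- The rest of the bundle over a Möbius neighbourhood of $\Gamma$ gives a 1-handle and a 2-handle.
- The remaining solid torus gives a 2-handle and a 3-handle.

Use this decomposition on $Y_1$ and its reverse on $Y_0$. Perturb $|b|^2$ near each $Y_i$ by the corresponding Morse function. As gradient-like field, take the radial field plus a small cut-off lift of the gradient-like field of $Y_i$.

We obtain twelve critical points. The middle four, in increasing order, are $y,y'\in\gamma_0$, of indices $2,3$, and $z',z\in\gamma_1$, of indices $2,3$. The ascending manifolds of $y$ and $y'$ together meet $Z$ in the surface $A_0=\pi_0^{-1}(\gamma_0)$. The descending manifolds of $z'$ and $z$ meet it in $A_1=\pi_1^{-1}(\gamma_1)$.

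Both surfaces lie in the hypersurface $Z_\Gamma\subset Z$ over $\Gamma$. Within $Z_\Gamma$ they intersect transversely, along the set of points
$$\big[(1+e^{2\pi jv/p}\mathbf k)/\sqrt2,\ v\big],\qquad j\in\mathbb Z_p .$$
Going once around $\Gamma$ sends $j$ to $-j$. So $A_0\cap A_1$ consists of one circle covering $\Gamma$ once and $k$ circles covering it twice.

The normal bundle of $Z_\Gamma$ in $Z$ is the pullback of the Möbius bundle over $\Gamma$. It therefore has a section with no zero on the $k$ double circles and one transverse zero on the remaining circle. Place this zero away from $\pi_0^{-1}(y')\cup\pi_1^{-1}(z')$. Pushing $A_0$ along the section makes it meet $A_1$ transversely in a single point.

Realize this isotopy by changing the gradient-like field near $Z$ [Mi, Lemma 4.7]. The only trajectory from $\{y,y'\}$ to $\{z',z\}$ is now one transverse trajectory from $y$ to $z$. By [Mi, Theorem 4.1] we may reorder the four points as $z',y,z,y'$. By [Mi, Theorem 5.4] we may then cancel $y$ and $z$. This leaves $10=\nu(3)$ critical points.

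### 4.2. Two facts about the dihedral group

Let $\Lambda=\mathbb Z[D]$, and let $(r_0,r_1,\dots)=(1,2,2,1,\,1,2,2,1,\dots)$. Then
$$\nu(m)=2(r_0+\dots+r_{m-1}).$$
Period four resolutions for $D$ are known [S1, J]. We include a proof of the form we need.

**Lemma 5.** *There is a $K(D,1)$ complex $K$ with $r_i$ cells in each dimension $i$.*

*Proof.* We have $D=\langle x,y\mid y^2,\ yx^ky^{-1}x^{-k-1}\rangle$. Indeed, conjugating $x^{k^2}$ twice by $y$ gives $x^{k^2}=x^{(k+1)^2}$. Hence $x^p=1$, and then $yxy^{-1}=x^{-1}$.

Put $z=x^{k+1}$ and $S_j=1+x+\dots+x^{j-1}$. In the universal cover of the presentation complex, the 2-cells have boundaries
$$\partial e_1=(1+y)e_y,\qquad\partial e_2=(yS_k-S_{k+1})e_x+(1-z)e_y .$$
By the Euler characteristic, $\ker\partial$ has $\mathbb Z$-rank $2p-1$. Set
$$\beta=(1-z)(1-zy),\qquad \alpha=1-y-\beta,\qquad c=\alpha e_1+\beta e_2 .$$
The identities $\beta y=-\beta z$, $zS_k+S_{k+1}=S_p$ and $\beta S_p=0$ give $\partial c=0$.

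We claim that $\alpha\Lambda+\beta\Lambda$ is the augmentation ideal $I$. It is clearly contained in $I$. Let $w$ be the class of 1 in the right module $\Lambda/(\alpha\Lambda+\beta\Lambda)$. Then $wy=w$, so
$$0=w\beta=w(1-z)(1+z^{-2}).$$
Thus $w'=w(1-z)$ satisfies $w'z^{-2}=-w'$. Since $p$ is odd, $w'=w'\sum_{j=0}^{p-1}z^{-2j}=w'S_p=0$. So $w$ is $D$-invariant, which proves the claim.

Consequently, modulo any prime, $\lambda c=0$ holds exactly when $\lambda I=0$, that is, when $\lambda$ is a multiple of $\Sigma=\sum_{g\in D}g$. Hence $\Lambda c\cong\Lambda/\mathbb Z\Sigma$ is a $\mathbb Z$-direct summand of $\Lambda^2$ of rank $2p-1$. It therefore equals $\ker\partial$, and we get an exact sequence
$$0\to\mathbb Z\to\Lambda\to\Lambda^2\to\Lambda^2\to\Lambda\to\mathbb Z\to0.$$
Splice copies of this sequence. By the Hurewicz theorem, the resulting resolution is realized by attaching cells of dimension at least 3 to the presentation complex. ∎

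**Lemma 6.** *Finitely generated stably free $\Lambda$-modules are free. Every element of the Whitehead group $\mathrm{Wh}(D)$ is represented by a unit of $\Lambda$* (cf. [JM]).

*Proof.* The algebra $\mathbb Q[D]=\mathbb Q\times\mathbb Q\times M_2(\mathbb Q(\zeta+\zeta^{-1}))$ has no totally definite quaternion factor. So the first statement is Jacobinski's cancellation theorem [CR, §51].

An invertible matrix over $\Lambda$ has determinants $\epsilon_\pm\in\{\pm1\}$ in the two one-dimensional representations. It has determinant $\delta\in\mathbb Z[\zeta+\zeta^{-1}]^\times$ in the representation
$$x\mapsto\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad y\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
These three numbers determine its Whitehead class, because the kernel of $K_1(\Lambda)\to K_1(\mathbb Q[D])$ is finite [Ba] and $\mathrm{Wh}(D)$ is torsion-free [O].

After multiplying one row by $\pm1$ or $\pm y$, we may assume $\epsilon_\pm=1$. Reduction modulo $1-\zeta$ gives $\delta\equiv\epsilon_+\epsilon_-=1$. Hence
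$$\delta=1+(2-\zeta-\zeta^{-1})\,\rho(\zeta+\zeta^{-1})$$
for an integer polynomial $\rho$. The element $1+(1-x)\rho(x+x^{-1})(1+y)$ has determinants $1,1,\delta$. It is a unit, since its determinant in the regular representation is 1. ∎

### 4.3. The case $m\ge4$

Now $\dim E=2m-1\ge7$. The universal cover $V$ is $(m-2)$-connected. The group $A=\pi_{m-1}(V)$ is $\mathbb Z/2$ for even $m$ and $\mathbb Z$ for odd $m$.

**Step 1: there is an $(m-1)$-connected map $K^{(m-1)}\to E$.** Obstruction theory gives a map inducing the identity on $\pi_1=D$. Let $o:C_m(\widetilde K)\to A$ be the obstruction cocycle to extending it over $K^{(m)}$. Changing the map on the $(m-1)$-cells replaces $o$ by any cohomologous cocycle. It suffices to make $o$ surjective, since the map is then onto on $\pi_{m-1}$.

First, $[o]\ne0$. Otherwise there would be an equivariant map $\widetilde K^{(m)}\to V$. Since $\widetilde K^{(m)}$ is $(m-1)$-connected, we would obtain a map $(u,v):S^m\to V$ intertwining the antipodal map with $\tau$. The map $u:S^m\to S^m$ is even, so it has even degree. The map $v$ is odd, so it has odd degree. But $u\perp v$ makes them homotopic, a contradiction.

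For even $m$, a nonzero $o$ is surjective. For odd $m$, we have $H^m(\mathbb Z_p;\mathbb Z)=0$, so transfer shows that $H^m(D;A)$ is killed by 2. Write $o=jo'$ with $o'$ a surjective cocycle. Since $[o]\ne0$, the integer $j$ is odd, and so $[o']=[o]$.

**Step 2: handles.** General position realizes the map of Step 1 by a codimension-zero handlebody $H\subset E$ with $r_i$ handles of index $i$ for $i\le m-1$. Indeed, $2(m-1)<\dim E$, so each successive cell can be pushed off the previous spine, embedded and thickened. In the same way, realize the restriction to $K^{(m-2)}$ by a handlebody $H'$ disjoint from $H$.

Let $\Omega$ be the cobordism between $\partial H$ and $\partial H'$. The spines have codimension at least 3, so $\Omega$ and both its ends have fundamental group $D$. The pair $(E,H)$ is $(m-1)$-connected, and by general position $(E,E\setminus H')$ is $m$-connected. Excision in the universal cover shows that $(\Omega,\partial H)$ is $(m-1)$-connected. Similarly, $(\Omega,\partial H')$ is $(m-2)$-connected.

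Since $m-2\le\dim\Omega-4$, handle trading from both ends [Wa] leaves only handles of indices $m-1$ and $m$ in $\Omega$. Since $\chi(E)=0$, their numbers are $a$ and $a+r_{m-1}$ for some $a$. The boundary map
$$\partial:\Lambda^{a+r_{m-1}}\to\Lambda^a$$
is onto, because $(\Omega,\partial H)$ is $(m-1)$-connected.

By Lemma 6 its kernel is free of rank $r_{m-1}\ge1$. So $\partial$ consists of the first $a$ components of an automorphism of $\Lambda^{a+r_{m-1}}$. By Lemma 6 again, multiplying the last component by a unit makes this automorphism trivial in $\mathrm{Wh}(D)$. This does not change $\partial$.

We now use the standard moves from the proof of the $s$-cobordism theorem [Lü, Ch. 1]. Adding cancelling pairs, sliding $m$-handles, and changing their lifts and orientations brings $\partial$ to the form $(\mathrm{Id}\ \ 0)$. Since $3\le m-1$ and $m\le\dim\Omega-3$, the Whitney trick cancels all the $(m-1)$-handles of $\Omega$. Exactly $r_{m-1}$ handles remain in $\Omega$.

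Together with $H$ and the dual handles of $H'$, this gives $2(r_0+\dots+r_{m-1})=\nu(m)$ handles. Proposition 4 is proved. ∎

## 5. Theorem A: extremal embeddings

We use a standard consequence of the implicit function theorem. Let $F_\varepsilon=F+\varepsilon F_1+O(\varepsilon^2)$ be a smooth family. Suppose $\Sigma$ is a compact nondegenerate critical manifold of $F$ and $F_1|_\Sigma$ is Morse. Then, for small $\varepsilon>0$, the critical points of $F_\varepsilon$ near $\Sigma$ are nondegenerate and correspond bijectively to those of $F_1|_\Sigma$.

By Proposition 4, choose a $D$-invariant Morse function $f_r$ on each $\Sigma_r$ with $\nu(m)$ critical orbits. The map $x\mapsto(x_0,x_1)$ identifies $\Sigma_r$ with the manifold of pairs at spherical distance $2\pi r/p$. These submanifolds of $S^m\times S^m$ are disjoint from each other and from the diagonal. Swapping the two points corresponds to a reflection in $D$.

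Hence there is a smooth symmetric function $\Phi$ on $S^m\times S^m$, zero on the diagonal, with
$$\Phi(x_i,x_{i+1})=f_r(x)\qquad\text{for all }x\in\Sigma_r\text{ and all }i.$$

Approximate $\Phi$ in $C^2$ by a symmetric polynomial $\Phi'(x,y)=\langle S\psi(x),\psi(y)\rangle$. Here $S$ is a symmetric matrix, and the components of $\psi$ form an $L^2$-orthonormal basis of the polynomial functions on $S^m$ up to some degree. The kernel $\langle\psi(x),\psi(y)\rangle$ is $O(m+1)$-invariant.

For large $c$, put $\phi=(c\,\mathrm{Id}-S)^{1/2}\psi$. Then
$$|\phi(x)-\phi(y)|^2=c|\psi(x)-\psi(y)|^2+2\Phi'(x,y)-\Phi'(x,x)-\Phi'(y,y).$$
The embedding $\iota_\varepsilon(x)=(x,\sqrt\varepsilon\,\phi(x))$ has length function
$$L+\varepsilon\sum_i\frac{|\phi(x_{i+1})-\phi(x_i)|^2}{2\ell_i}+O(\varepsilon^2).$$
On $\Sigma_r$ all $\ell_i$ equal a constant $\ell$. Up to an additive constant, the coefficient of $\varepsilon$ is $C^2$-close to $pf_r/\ell$ there. It is therefore Morse, with $\nu(m)$ critical orbits.

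By Lemma 1, for small $\varepsilon$ all critical points lie near the $\Sigma_r$. No chord of $\iota_\varepsilon(S^m)$ is tangent at an endpoint, as one sees by projecting to the round sphere. So $\iota_\varepsilon$ is $p$-generic and has exactly $k\nu(m)$ trajectories of period $p$.

For $m=2$ we may instead use the strictly convex surface $x\mapsto(1+\varepsilon h(x))x$. On $\Sigma_r$, the first-order term of its length function is $\ell\sum_i h(x_i)$. Take
$$h(y)=Q(y)+\eta(y_1+y_2+y_3)^p,\qquad Q(y)=y_1^2+2y_2^2+3y_3^2 .$$
The sum $\sum Q(x_i)$ is $p/2$ times the trace of $Q$ on the plane of the polygon. It is Morse–Bott on $E$, with three critical circles, one for each coordinate plane.

On each such circle, parametrized by an angle $\alpha$ modulo $2\pi/p$, the second term of $h$ contributes a nonzero multiple of
$$\sum_j\cos^p(\alpha+2\pi j/p)=p\,2^{1-p}\cos p\alpha .$$
This has two nondegenerate critical points. For small $\eta>0$, and then small $\varepsilon>0$, we get exactly $6k=3(p-1)$ trajectories. Theorem A is proved. ∎

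## 6. Proof of Theorem B

Let $n\in\{2,3\}$, $X=G(M,n)/S_n$ and $F=\mathbb F_q$. We show that $R_{n,q}$ is the Borel–Moore Poincaré polynomial of $(X;F^-)$. As in [D1], we use Dold's theory [Do], here with sign coefficients.

Let $Y$ be a simplicial set triangulating $M$. In each simplicial degree, the chains of $(Y^n,\Delta)$, tensored over $S_n$ with the sign representation, form the exterior power of the vector space $F[Y]$. Hence
$$H^{BM}_*(X;F^-)=H_*\Big({\bigwedge}^nF[Y]\Big).$$

By [Do], a simplicial vector space is determined up to homotopy equivalence by its homology, and degreewise functors preserve homotopies. We may therefore replace $F[Y]$ by $\bigoplus_iK(a_i)$. Here $K(a)$ has homology $F$ in degree $a$ only, and $\sum t^{a_i}=P_q$.

Let $\lambda_n(a)$ be the Poincaré polynomial of $\bigwedge^nK(a)$; note that $\lambda_n(0)=0$. Expand the exterior power of a direct sum and apply the Künneth formula. The desired polynomials for $n=2$ and $n=3$ are, respectively,
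$$\sum_i\lambda_2(a_i)+\sum_{i<j}t^{a_i+a_j},\qquad \sum_i\lambda_3(a_i)+\sum_{i\ne j}\lambda_2(a_i)t^{a_j}+\sum_{i<j<l}t^{a_i+a_j+a_l}. \tag{5}$$
The $\lambda_n(a)$ are classical, and we can read them off from §3.

*Case $q>n$.* The exterior power is a natural summand of the tensor power. So $\lambda_n(a)=\lambda_n^0(a)$, where $\lambda_n^0(a)$ is $t^{na}$ for odd $a$ and $0$ for even $a$. Substituting $\lambda^0$ in (5) gives the Poincaré polynomials of the graded exterior powers. These are the fractions in the definition of $R_{n,q}$.

*Case $q=2$.* Apply (5) to $S^a$, using $G(S^a,2)/S_2\simeq\mathbb{RP}^a$, formula (4) and Poincaré duality. This gives
$$\lambda_2(a)=t^{a+1}+\dots+t^{2a}=\lambda_2^0(a)+(1+t)\sum_{i=1}^{\lfloor a/2\rfloor}t^{a+2i-1},\qquad\lambda_3(a)=t^a\lambda_2(a).$$
The resulting corrections in (5) are $(1+t)U$ and $(1+t)P_2U$.

*Case $q=n=3$.* By Lemma 2, $G(S^a,3)/S_3$ is homotopy equivalent to the corresponding $E$. Its orientation character is $\mathrm{sign}^a$. Hence $\lambda_2^0(a)+\lambda_3(a)=\sum t^{3a-d}$, where $d$ runs over the degrees of the classes of sign $(-1)^{a+1}$ in Lemma 3.

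For even $a$ these degrees are $4j-3$ and $4j-2$, with $1\le j\le a/2$. For odd $a$ they are $0$ and $a$, together with $4j-1$ and $4j$ for $1\le j\le(a-1)/2$. In both cases
$$\lambda_3(a)=\lambda_3^0(a)+(1+t)\sum_{i=1}^{\lfloor a/2\rfloor}t^{a+4i-2},$$
which gives the correction $(1+t)W$.

**Part 1.** For $q=2$ we have $\lambda_n(a)(1)=a$, and Poincaré duality gives $\sum a_i=mB/2$. By (5),
$$R_{2,2}(1)=\frac{mB}2+\binom B2=\beta_2,\qquad R_{3,2}(1)=\frac{mB^2}2+\binom B3=\beta_3 .$$
Now apply (3).

**Part 2.** Here $P_2=P_3$, so $(R_{3,3}-R_{3,2})/(1+t)=W-P_2U$. The polynomial $W$ has only even powers, while $P_2U$ has only odd powers. Therefore $2e_3(M)\ge2W(1)=\sum a_i=mB/2$.

**Part 3.** The hypothesis gives $m\ge2$ and $b_{m-1}(M;\mathbb F_2)=0$. In (5) with $q=2$, only $\lambda_3(m)$ then reaches degrees $3m-1$ and $3m$. Thus $b_0(X;\mathbb F_2)=b_1(X;\mathbb F_2)=1$.

Since $G(M,3)$ is connected, $\pi_1(X)$ surjects onto the noncyclic group $S_3$. It is generated by $c_1-c_0+1$ elements, so $c_1-c_0\ge1$. This number is the coefficient of $t$ in $Q_0$. Hence $C(1)=\beta_3+2Q_0(1)\ge\beta_3+2$. ∎

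## 7. Proof of Theorem C

Enlarge $F$ so that it contains a primitive $n$th root of unity $\omega$. Let $\sigma$ be the cyclic shift. Passing to the $\omega$-eigenspace of $\sigma$, denoted by a subscript, is an exact functor.

Filter $G(M,n)$ by sublevel sets of (2), and take coefficients in the orientation system. A critical $\mathbb Z_n$-orbit with stabilizer $S$ contributes a representation induced from a character $S\to\{\pm1\}$. Its $\omega$-eigenspace has dimension at most one, and it vanishes unless $|S|\le2$.

Each trajectory consists of at most two $\mathbb Z_n$-orbits. By Poincaré duality, the number of trajectories in the theorem is therefore at least
$$\tfrac12\dim H^*(M^n,\Delta;F)_\omega .$$

Let $Y$ be a finite simplicial set triangulating $M$, and fix a simplicial degree $j$. Let $A$ be the space of $F$-valued functions on $Y_j$. Let $\bar A$ be its quotient by the constants, and put $v=\dim\bar A$. The relative cochains form the subspace $J\subset A^{\otimes n}$ of functions vanishing on $\Delta$. Let $\pi:J\to\bar A^{\otimes n}$ be the projection.

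We claim that $\pi$ is an isomorphism on $\omega$-eigenspaces. Define $\varphi:\bar A^{\otimes n}\to J$ by
$$\varphi(a_1\otimes\dots\otimes a_n)(x)=\prod_i\big(a_i(x_{i+1})-a_i(x_i)\big).$$
For $g\in J$,
$$\varphi\pi(g)(x)=\sum_{e\in\{0,1\}^n}(-1)^{n-|e|}\,g(x_{1+e_1},\dots,x_{n+e_n}).$$
A nonconstant $e$ has a cyclic position with $e_i=1$ and $e_{i+1}=0$, so its term vanishes. Hence $\varphi\pi=\sigma+(-1)^n$. This is a form of the identity for Karoubi's operator on noncommutative forms; see [CQ]. Since $\omega\neq\pm1$, the map $\pi$ is injective on $J_\omega$.

Both $J$ and $\bar A^{\otimes n}$ are permutation modules, so the dimensions of their $\omega$-eigenspaces count free orbits. For $d\mid n$, the element $\sigma^d$ fixes $v^d$ basis elements of $\bar A^{\otimes n}$. It fixes $v^d+(-1)^dv$ basis elements of $J$, this being the number of proper colourings of a $d$-cycle with $v+1$ colours. For $n\ge3$ we have $\sum_{d\mid n}\mu(n/d)(-1)^d=0$. By Möbius inversion the two dimensions agree, which proves the claim.

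The map $\pi$ commutes with all cosimplicial operators. The Eilenberg–Zilber and Künneth theorems now give
$$H^*(M^n,\Delta;F)_\omega\cong\big(\widetilde H^*(M;F)^{\otimes n}\big)_\omega .$$
On the right, $\sigma$ permutes a basis of words in $B_F-1$ letters, up to sign. Each free orbit contributes one dimension, and there are $\frac1n\sum_{d\mid n}\mu(n/d)(B_F-1)^d$ free orbits. ∎
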